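# The Chaotic Ball with a Clock: Exact Local Models for Every Two-Qubit State

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thompson's chaotic ball shows how missing detections can imitate, approximately, the statistics of a maximally entangled pair. Exact models of such pairs have since been found, but the pairs that best tolerate loss in Bell tests are weakly entangled. A local model is presented that is exact for *every* two-qubit state and for all projective measurements at once, at any detection efficiency up to 8/15. For linear polarisers it reaches 16/27. It reproduces coincidences, singles and non-detections alike. By Eberhard's result, neither figure can be raised above 2/3.

## 1. Introduction

Thompson [12] pictured an Einstein-Podolsky-Rosen (EPR) experiment as two assistants, Anne and Bob, watching a randomly oriented ball. Each is blind to a band on its surface. The missing records bend the correlation curve towards the quantum one, though not exactly, and the total coincidence rate varies with the settings. Pearle's earlier model [9] gives the exact curve but also has a varying total.

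Gisin and Gisin [5] removed both defects for the singlet at efficiency $2/3$, and Larsson [7] reached $4/(2+\pi)$ for coplanar settings. As Gisin and Gisin point out, their model does not cover partially entangled states. These matter most, because Eberhard [4] showed that at every efficiency above $2/3$ some such state violates a Bell inequality, using only linear polarisers.

How much lower could two qubits go with more settings? Extra settings do help elsewhere. They give about 43% when one of the two detectors is perfect [1], and 61.8% for four-level systems [13]. The general local model of Massar and Pironio [8] works up to $2/(m+1)$ for $m$ settings per side, which tends to zero. The numerical bounds of Wilms *et al.* [14] concern a few settings. I know of no published positive bound for two qubits that is independent of both the state and the number of settings.

A setting is a pair $\pm a$ of unit Bloch vectors, and the record is $a$, $-a$ or nothing ($\emptyset$). Let $Q(a,b)$ be the ideal quantum joint probability, with marginals $P_A$ and $P_B$. At efficiency $\eta$ the statistics are

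$$
\begin{aligned}
\Pr(a,b)&=\eta^2Q(a,b), & \Pr(a,\emptyset)&=\eta(1-\eta)P_A(a),\\
\Pr(\emptyset,\emptyset)&=(1-\eta)^2, & \Pr(\emptyset,b)&=\eta(1-\eta)P_B(b).
\end{aligned}\tag{1}
$$

In a *local model* the hidden variable is distributed independently of the settings. Each assistant responds using only that variable, the local setting and private randomness. The model may depend on the state.

**Main result.**

*(i) For the state proportional to $|00\rangle+\varepsilon|11\rangle$, with $0<\varepsilon\le1$, one local model reproduces (1) for all projective measurements whenever*
$$\eta\le\frac{2}{4-\varepsilon}.$$
*For linear polarisers (settings in the $xz$ plane), $\eta\le4/(4+\pi-2\varepsilon)$ suffices.*

*(ii) For every two-qubit state, pure or mixed, one local model reproduces (1) for all projective measurements whenever*
$$\eta\le\tfrac{8}{15}\approx0.533.$$
*For linear polarisers, $\eta\le16/27\approx0.593$ suffices.*

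At $\varepsilon=1$, part (i) gives back the efficiencies of [5] and [7].

Several ingredients are borrowed. Identity (3) below is that of the Kochen-Specker qubit model [6], used for the singlet in [3, 5, 11]. Renner and Quintino [10] apply it to partially entangled states, with communication in place of loss. Exchanging the assistants' roles at random comes from [5, 7]. The new ingredients are a *clock*, which closes improbable outcomes early, and a pattern of missing bands that wastes fewer of Bob's records.

Section 2 describes the model, and Section 3 accounts for the missing records. Section 4 relates the result to experiment, after which come open problems and conclusions. The longer algebra is in the appendices.

## 2. The Ball with a Clock

Equations (1) are linear in the state, so it is enough to treat pure states. Product states are trivially local, and local changes of basis bring any other pure state to the form

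$$\sqrt q\,|00\rangle+\sqrt p\,|11\rangle,\qquad 0<p\le\tfrac12,\quad q=1-p.$$

The reduction also holds for linear polarisers. Their projectors are real, so the density matrix can be replaced by its real part. This is a mixture of real pure states, whose Schmidt bases can be chosen real.

Put $C=q-p$, $S=2\sqrt{pq}$ and $\varepsilon=\sqrt{p/q}$. Then

$$C^2+S^2=1,\qquad 1-C=2p=\varepsilon S,\qquad S=2q\varepsilon.$$

Both marginals equal $P(a)=(1+Ca_z)/2$, which lies in $[p,q]$. The vector $v(a)=\tfrac12(Sa_x,-Sa_y,C+a_z)$ has length $P(a)$. Writing $\hat a=v(a)/P(a)$, we have

$$Q(a,b)=Q(b,a)=P(a)\,\frac{1+\hat a\cdot b}{2},\qquad v(a)+v(-a)=(0,0,C).\tag{2}$$

### 2.1 Soft Bands

The axis $n$ of the ball is uniform on the sphere or, for linear polarisers, on the circle in the $xz$ plane. In the second case all vectors are taken in that plane. Weights will be left unnormalised until Section 3.

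Scale $dn$ so that half of the sphere or circle has weight

$$H=2\ \ \text{(sphere)},\qquad H=\pi/2\ \ \text{(circle)}.$$

With $x_+=\max(x,0)$, this gives $\int(u\cdot n)_+\,dn=|u|$, and $\int_{b\cdot n>0}n\,dn=b$ for unit $b$. Since $x_+=(|x|+x)/2$,

$$\int_{b\cdot n>0}(u\cdot n)_+\,dn=\frac{|u|+u\cdot b}{2}.\tag{3}$$

So the quantum angular dependence appears when Anne has a soft-edged missing band and Bob simply reports the hemisphere.

### 2.2 Economical Bands

We shall often want only a fraction $\sigma\in[0,1]$ of these coincidences. If Bob discards records at random, those he keeps have weight $H\sigma$. He can do better if he shares the height $s\in(0,1)$ at which Anne's band ends. With $r=b\cdot n$, let him record $b$ with probability

$$g_\sigma(r,s)=\begin{cases}1,& s<\sigma r,\\ \sigma,& 0<r<\sigma s,\\ 0,&\text{otherwise.}\end{cases}\tag{4}$$

Appendix A shows that the angular dependence is still exact. For every unit vector $u$,

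$$\int dn\int_0^1 ds\;\mathbf 1[s<u\cdot n]\;g_\sigma(b\cdot n,s)=\sigma\,\frac{1+u\cdot b}{2}.\tag{5}$$

The weight of his records is now only

$$c(\sigma)=\int dn\int_0^1ds\,g_\sigma=\begin{cases}\sigma+\sigma^2&\text{(sphere)},\\ \sigma+\sigma\arcsin\sigma+\sqrt{1-\sigma^2}-1&\text{(circle)}.\end{cases}\tag{6}$$

### 2.3 Sharing the Asymmetry

Weak entanglement raises a difficulty that the singlet does not. One of Bob's outcomes may have a tiny probability, and by (1) it must remain just as rare when Anne sees nothing. He cannot always report his hemisphere.

The remedy is to add a clock reading $t$ to the hidden variable. This is a number fixed at the source, and has nothing to do with arrival times. Each outcome $a$ is given a decreasing function $k_t(a)$, which reaches zero sooner when $P(a)$ is small. We arrange for the coincidences at reading $t$ to have weight

$$Q(a,b)\,[-\partial_tk_t(a)]\,k_t(b)\,dt.$$

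We then add a mirror copy in which Anne and Bob exchange roles. The two together give

$$-Q(a,b)\,\partial_t\big[k_t(a)k_t(b)\big]\,dt,\tag{7}$$

whose integral depends only on the end points.

### 2.4 The Rules

There is an early stage, of length $\tau$, and a late stage. Their hidden variables form disjoint sets. Two versions of the model are needed, with the following parameters, where $n_\perp=\sqrt{1-n_z^2}$.

| Version | Range | $\tau$ | $\mu_0(n)$ | $\beta$ |
|---|---|---|---|---|
| I | $0<\varepsilon\le1$ | $0$ | $1$ | $2C/S$ |
| II | $0<\varepsilon\le1/4$ | $2pq=S^2/2$ | $n_\perp$ | $2C/S+1-S$ |

Define

$$\mu(n)=\mu_0(n)+\beta(n_z)_+,\qquad h_*=1-\tau/q,\qquad L=h_*S/2.$$

Thus $h_*=1$ in version I and $h_*=C$ in version II. For an outcome of probability $P$, put

$$R=(P-\tau)_+,\qquad h=R/P\le h_*,\qquad w=\min(R,L).$$

**Early stage, $0<t<\tau$.** Let $k_t(a)=(1-t/P(a))_+$ and $m_t=1-t/q$, so that $k_t\le m_t$. The hidden variable $(t,n,s)$ has weight $m_t\,dt\,dn\,ds$ on each of two layers. The first layer is $0<s<1$, and the second is $0<s<n_z$.

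On either layer, Bob records $b$ with probability $g_\sigma(b\cdot n,s)$, where $\sigma=k_t(b)/m_t$.

Call Anne's outcome $a$ *due* if $t<P(a)$ and $s<\hat a\cdot n$. If just one of her two outcomes is due, she records it on the first layer only. If both are due, she records one on each layer, by any fixed convention. Otherwise she records nothing.

The second layer is always there when she needs it. If both outcomes are due, (2) gives $Cn_z>[P(a)+P(-a)]s=s$, and hence $n_z>s$.

By (5), the coincidences at reading $t$ have weight $\mathbf 1[t<P(a)]\,k_t(b)\,\tfrac12(1+\hat a\cdot b)\,dt$. This has the form required in Section 2.3. By (7), the early stage and its mirror copy supply

$$Q(a,b)\,[1-h(a)h(b)].$$

**Late stage, $0<t<L$.** Now let $k_t(a)=h(a)(1-t/w(a))_+$, taken as zero when $R(a)=0$, and let $m_t=h_*(1-t/L)$. Again $k_t\le m_t$. The hidden variable $(t,n)$ has weight $m_t\,\mu(n)\,dt\,dn$.

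Anne records $a$, and Bob records $b$, with respective probabilities

$$\mathbf 1[t<w(a)]\;\frac{R(a)}{w(a)}\;\frac{(\hat a\cdot n)_+}{\mu(n)},\qquad\quad \frac{k_t(b)}{m_t}\;\mathbf 1[b\cdot n>0].$$

Anne's probability is zero when $R(a)=0$. Appendix B checks that her probabilities for $a$ and $-a$ sum to at most one. In both stages, at most one of Bob's two probabilities is nonzero.

Since $-\partial_tk_t=R/(Pw)$ for $t<w$, identity (3) again gives the form required in Section 2.3. The late stage and its mirror copy supply $Q(a,b)\,h(a)h(b)$.

The total coincidence weight is therefore *exactly* $Q(a,b)$.

## 3. Accounting for the Missing Records

### 3.1 Completing the Record Sheets

Let $T$ be the total weight of the hidden variables so far. Write $P(a)+W(a)$ for the weight with which a given assistant records $a$, so that $W$ counts the records that have no partner. Put

$$W_0=\inf_a\,[W(a)+W(-a)],\qquad Z=T-1-2W_0.$$

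By inclusion and exclusion, $Z$ is the supremum over settings of the weight on which neither assistant records anything.

*The model can be completed to reproduce (1) at $\eta=1/(1+\kappa)$ provided that*

$$W(a)\le\kappa P(a)\ \text{ for all }a,\qquad Z\le\kappa^2.\tag{8}$$

To see this, add a hidden value of weight $\kappa-W_0$ (omitted if that weight is zero). On it Bob records nothing, and Anne records $a$ with probability

$$\frac{\kappa P(a)-W(a)}{\kappa-W_0}.$$

These numbers are nonnegative and sum to at most one over $\pm a$. Add the mirror copy too. The singles now have weight $(1+\kappa)P$, the coincidences are unchanged, and the total weight is $1+2\kappa+Z$.

Finally, add weight $\kappa^2-Z$ on which nobody records anything, and divide all weights by $(1+\kappa)^2$. The coincidence probabilities are $\eta^2Q$ and the singles probabilities are $\eta P$, which together imply (1). Any lower efficiency is reached by discarding records independently at the two stations.

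### 3.2 Counting the Singles

Fix an outcome $a$ and put $\zeta=(1+a_z)/2$, so that $P=p+C\zeta$. Each assistant plays both roles, and we must add the two contributions. Since $\mu_0$ is even,

$$M=\int_{a\cdot n>0}\mu_0\,dn$$

does not depend on $a$. In version I, $M=H$. In version II, $M=\pi/2$ on the sphere and $M=1$ on the circle.

In the late stage, Anne's role contributes $(R/w)\int_0^wm_t\,dt=h_*R-Rw/S$. Bob's role contributes $\tfrac12hw(M+\beta\zeta)$, by (3).

From here on, $k_t$ and $m_t$ refer to the early stage. Put $t_a=\min(P,\tau)$ and

$$J=\int_0^\tau k_t\,dt=t_a-\frac{t_a^2}{2P},\qquad I=\int_0^\tau m_t\,c(k_t/m_t)\,dt.$$

In the early stage, Anne's role contributes $t_a-t_a^2/(2q)$. Bob's role contributes $I$ on the first layer and $\zeta J$ on the second, by (5) with $u=(0,0,1)$.

Now use

$$t_a-\frac{t_a^2}{2q}+h_*R=P-\frac{PJ}{q},\qquad \frac Pq-\zeta=\varepsilon^2(1-\zeta),\qquad \frac{2P}{S}=\varepsilon+\frac{2C}{S}\zeta.$$

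Adding the contributions and subtracting $P$ gives

$$W=I-\varepsilon^2(1-\zeta)J+\tfrac12hw\,(M+e),\qquad e=\begin{cases}-\varepsilon&\text{(version I)},\\(1-S)\zeta-\varepsilon&\text{(version II)}.\end{cases}\tag{9}$$

The total weight is given by

$$\frac T2=(2H+1)\Big(\tau-\frac{\tau^2}{2q}\Big)+\frac{h_*L}{2}\,(2M+\beta).\tag{10}$$

### 3.3 The Late Stage Alone

In version I we have $I=J=0$, $h=1$ and $w=\min(P,S/2)$. Take $\kappa=(H-\varepsilon)/2$. Then (9) reads $W=\kappa w\le\kappa P$, and (10) gives $T=HS+C$.

In any setting, the more probable outcome has $w=S/2$ and the other has $w\ge p=\varepsilon S/2$. Hence

$$Z\le HS+C-1-\kappa S(1+\varepsilon)=\kappa S(1-\varepsilon).$$

This is at most $\kappa^2$, because

$$S(1-\varepsilon)+\frac\varepsilon2\le\frac{5\varepsilon}{2}-2\varepsilon^2\le\frac{25}{32}<\frac\pi4\le\frac H2.$$

So (8) holds, with $\eta=2/(2+H-\varepsilon)$. This proves part (i).

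### 3.4 Weak Entanglement

Part (i) already reaches $8/15$ on the sphere when $\varepsilon\ge1/4$, and exceeds $16/27$ on the circle when $\varepsilon\ge1/5$. For the remaining states we use version II. Appendices C and D prove the following bounds.

| Settings | Range | $W/P$ at most | $Z$ at most | $\kappa$ | $\kappa^2$ |
|---|---|---|---|---|---|
| sphere | $\varepsilon\le1/4$ | $0.873$ | $0.751$ | $7/8=0.875$ | $>0.765$ |
| circle | $\varepsilon\le1/5$ | $0.682$ | $0.450$ | $11/16=0.6875$ | $>0.472$ |

Condition (8) holds in both rows, giving $\eta=8/15$ and $\eta=16/27$. With the reduction to pure states in Section 2, this proves part (ii).

## 4. Relation to Actual Experiments

Thompson proposed looking for a dip in the total coincidence rate as a sign of biased sampling. The present model has no dip, since that rate is $\eta^2$ at every setting. The singles and the unpartnered records are also exactly as quantum theory predicts. Below the stated efficiencies, no test on the records described by (1) can separate the two explanations. This includes single-channel tests, which merely merge two kinds of record.

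The result also limits what experimental design can achieve. Let $\eta_2$ be the infimum of the efficiencies at which some two-qubit state violates some Bell inequality with projective measurements, the same efficiency applying at both stations. Let $\eta_2^{\rm lin}$ be the corresponding quantity for linear polarisers. Combining part (ii) with Eberhard's result [4],

$$\frac{8}{15}\le\eta_2\le\frac23,\qquad \frac{16}{27}\le\eta_2^{\rm lin}\le\frac23.$$

With linear polarisers, no choice of state, inequality or number of settings can lower Eberhard's threshold by more than one ninth of its value. With arbitrary projective analysers, 50% efficiency is never enough.

The model does not explain experiments performed above Eberhard's threshold, such as [2].

## 5. Further Work

I have not determined $\eta_2$, and whether it equals $2/3$ remains open. The constants found here are not claimed to be optimal. The proof does not cover generalised measurements, since it relies on Bob's two outcomes occupying disjoint hemispheres. For the singlet alone, it recovers the efficiencies of [5, 7] without improving them.

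## 6. Conclusion

Missing detections can account exactly for projective measurements on any two-qubit state, however weak the entanglement and however many settings are used. Any Bell test of this kind that is free of the detection loophole needs a common efficiency above $8/15$, and above $16/27$ if it uses linear polarisers.

## Appendix A: Why the Economical Bands Are Exact

For real $x$ and $y$,

$$\min(x,y)_++\min(-x,-y)_+=\tfrac12\big(|x|+|y|-|x-y|\big).$$

Integrating over $n$ gives a form of Crofton's classical formula:

$$F(u,u'):=\int\min(u\cdot n,\,u'\cdot n)_+\,dn=\tfrac12\big(|u|+|u'|-|u-u'|\big).$$

The case $\sigma=0$ of (5) is trivial. For $\sigma>0$, except on a null set,

$$g_\sigma(r,s)=\mathbf 1[s<\sigma r]-\sigma\,\mathbf 1[s<r/\sigma]+\sigma\,\mathbf 1[r>0].$$

By (3), the left side of (5) is therefore

$$F(u,\sigma b)-\sigma F(u,b/\sigma)+\tfrac12\sigma(1+u\cdot b).$$

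For unit vectors, $|u-\sigma b|=|\sigma u-b|$. The first two terms thus cancel, which proves (5).

The two regions in (4) have weights $\sigma$ and $\int_{0<r<\sigma}(\sigma-r)\,dn$. Here $dn$ reduces to $2\,dr$ on the sphere and to $dr/\sqrt{1-r^2}$ on the circle, which gives (6).

On the sphere, $c'=1+2\sigma$ and $(c/\sigma)'=1$. On the circle, $c'=1+\arcsin\sigma$ and $(c/\sigma)'=1/(1+\sqrt{1-\sigma^2})$. So in both cases

$$c(\sigma)\ge\sigma,\qquad c(1)=H,\qquad 0\le c'\le3,\qquad 0\le(c/\sigma)'\le1.\tag{11}$$

Also, $K=\int_0^1c\,d\sigma$ equals $5/6$ on the sphere and $3\pi/8-1/2$ on the circle. Both values exceed $2/3$.

## Appendix B: Anne's Probabilities Sum to at Most One

Say that an outcome *contributes* if $R>0$ and $\hat a\cdot n>0$. Since $R\le h_*P$, we have $R/w\le\max(1,2P/S)$. Define

$$u(a)=\max(1,2P/S)\,\hat a=\frac{2v(a)}{S}+\delta(a)\,\hat a,\qquad \delta=(1-2P/S)_+.$$

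It suffices to show that the sum of $u\cdot n$ over the contributing outcomes is at most $\mu(n)$.

If both contribute, label them so that $P(-a)\ge1/2$. Then $\delta(-a)=0$, and by (2) the sum is

$$\frac{2C}{S}\,n_z+\delta(a)\,\hat a\cdot n.\tag{12}$$

*Version I.* Expression (12) is at most $1+(2C/S)(n_z)_+=\mu(n)$. If only one outcome contributes, its $u$ is either $\hat a$ or $2v/S$. In the first case $u\cdot n\le1$. In the second, the Cauchy-Schwarz inequality gives

$$2v\cdot n\le Cn_z+\sqrt{S^2+C^2n_z^2}\le S+2C(n_z)_+,$$

so again $u\cdot n\le\mu(n)$.

*Version II.* A contributing outcome has $P>S^2/2$, that is, $a_z>-C$. Hence $\hat a_z>0$ and $\delta\le1-S$. Then $\hat a\cdot n\le n_\perp+(n_z)_+$, and (12) is at most $\mu(n)$.

If only one outcome contributes, the horizontal part of its $u$ has length at most one, whether $u$ is $\hat a$ or $2v/S$. Its vertical part satisfies

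$$0\le u_z\le\frac{2q}{S}=\frac{2C}{S}+\varepsilon\le\beta,$$

because $\varepsilon\le1/4$ and $S\le8/17$. So $u\cdot n\le n_\perp+\beta(n_z)_+=\mu(n)$.

## Appendix C: Unpartnered Records in Version II

We bound the terms of (9) from above.

By (11) and $C\le m_t\le1$,

$$m_t\,c(k_t/m_t)\le c(k_t)+k_t^2\Big(\frac1{m_t}-1\Big)\le c(k_t)+\frac{t\,k_t}{qC}.$$

Since $k_t$ is decreasing, $\int_0^\tau t\,k_t\,dt\le\tau J/2$. Therefore

$$I\le P\int_h^1c\,d\sigma+\frac{pJ}{C}.$$

We have $\varepsilon^2(1-\zeta)=p(q-P)/(qC)$ and $J\le\tau=2pq$, so

$$I-\varepsilon^2(1-\zeta)J\le P\int_h^1c\,d\sigma+\frac{pPJ}{qC}\le P\int_h^1c\,d\sigma+\frac{2p^2}{C}P.$$

For the last term of (9), note that $e$ is an increasing affine function of $P$, with slope $(1-S)/C\le1$. At $P=\tau+L$ we have $\zeta=p+S/2=q\varepsilon(1+\varepsilon)$. Since $1-S=q(1-\varepsilon)^2$, the value there is

$$e=\varepsilon\,\big[q^2(1-\varepsilon)^2(1+\varepsilon)-1\big]\le0.$$

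Thus $e\le(R-L)_+$ for every outcome. As $L\le1\le M$, it follows that $w(M+e)\le MR$, whether $R\le L$ or $R>L$. The last term of (9) is therefore at most $\tfrac12Mh^2P$, and

$$\frac WP\le K+\int_0^h\big(M\sigma-c(\sigma)\big)\,d\sigma+\frac{2p^2}{C}.$$

On the sphere the integrand is $(\pi/2-1)\sigma-\sigma^2$, and $\varepsilon\le1/4$ means $p\le1/17$. Hence

$$\frac WP\le\frac56+\frac{(\pi/2-1)^3}{6}+\frac{2}{255}<0.873.$$

On the circle the integrand is never positive, and $\varepsilon\le1/5$ means $p\le1/26$. Hence

$$\frac WP\le\frac{3\pi}{8}-\frac12+\frac1{312}<0.682.$$

## Appendix D: Double Non-Detections in Version II

Throughout, $p\le1/17$, $S\le8/17$ and $C\ge15/17$. Put $B=h_*L/2=C^2S/4$. We have

$$\tau-\frac{\tau^2}{2q}=\tau q,\qquad \tau q-\frac{1-C^3}{2}=-\frac{p(1+C^2)}{2}.$$

Equation (10) therefore becomes

$$\frac{T-1}{2}=2H\tau q+2MB+(1-S)B-\frac{p(1+C^2)}{2}.$$

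Now take any setting, labelled so that $P(a)\le1/2\le P(-a)$, and bound the terms of (9) from below.

1. The middle terms for $a$ and $-a$ sum to at least $-\varepsilon^2\tau$, since $J\le\tau$ and the two values of $\zeta$ sum to one.

2. For $a$, (11) gives $I\ge\int_0^\tau c(k_t)\,dt\ge\int_0^pc(1-t/p)\,dt=Kp>2p/3$. The last term is nonnegative, because $M+e\ge1-\varepsilon$.

3. For $-a$, we have $m_t-k_t\le t$. By (11), $m_t\,c(k_t/m_t)\ge Hm_t-3t$, and so $I\ge H\tau q-3\tau^2/2$.

4. For $-a$, we also have $w=L$, because $\tau+L<1/2$. Further, $h\ge1-2\tau=C^2$ and $e\ge(1-S)/2-\varepsilon>0$. The last term is thus at least $CMB$.

Subtracting these bounds from $(T-1)/2$ gives

$$\frac Z2\le H\tau q+(2-C)MB+(1-S)B-\frac{p(1+C^2)}{2}-\frac{2p}{3}+\tau\Big(\frac{3\tau}{2}+\varepsilon^2\Big).$$

The last three terms sum to less than $-p$, since $(1+C^2)/2>5/6$ and

$$\tau\Big(\frac{3\tau}{2}+\varepsilon^2\Big)\le2p\Big(\frac3{17}+\frac1{16}\Big)<\frac p2.$$

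Also $(2-C)B\le CS/4$ and $(1-S)B\le S(1-S)/4\le1/16$. Hence

$$\frac Z2\le2Hpq^2-p+\frac{MCS}{4}+\frac1{16}.$$

The right side increases with $p$ on $(0,1/17]$. Indeed, its first two terms have derivative $2Hq(1-3p)-1>0$, and $CS$ increases while $S<1/\sqrt2$. Evaluating at $p=1/17$ for the sphere and $p=1/26$ for the circle,

$$Z\le2\Big(\frac{1024}{4913}-\frac1{17}+\frac{15\pi}{289}+\frac1{16}\Big)<0.751\qquad\text{(sphere)},$$

$$Z\le2\Big(\frac{625\pi}{17576}-\frac1{26}+\frac{15}{169}+\frac1{16}\Big)<0.450\qquad\text{(circle)}.$$
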